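\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\nn{\mathbb N}\def\cc{\mathbb C}\def\hh{\mathbb H}
\def\mcj{\mathcal J}\def\mcp{\mathcal P}\def\mct{\mathcal T}\def\mcl{\mathcal L}
\def\mcv{\mathcal V}\def\mcc{\mathcal C}\def\hp{\widehat{\mathcal P}}
\def\la{\lambda}\def\var{\varepsilon}\def\bA{\mathbf A}\def\bM{\mathbf M}
\def\dist{\operatorname{dist}}\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}\def\ind{\operatorname{ind}}\def\diag{\operatorname{diag}}

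\title{Global coordinates in the model of overdamped Josephson junction and a rational normal form of the isomonodromic Poincar\'e map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The overdamped Josephson junction is described by the equation $d\theta/d\tau=a\cos\theta+\ell+s\cos\tau$ on the two-torus. Its parameter space is a cross-section of an isomonodromic foliation governed by the Painlev\'e 3 equation. A.~Glutsyuk proved that the Poincar\'e map of this foliation exists near the plane $a=0$, where it shifts zeros of Bessel functions and germs of constriction curves. We find a normal form of this map, continued through the poles of solutions, on the whole parameter space. We construct global analytic coordinates $(u,v,\zeta)$, $\zeta>0$, and compute their exact range and their Jacobian. In these coordinates the Poincar\'e map is the first return to $\{\zeta>0\}$ of the rational map $(u,v,\zeta)\mapsto(u+1,v+1,\frac\zeta{uv})$, and the half-trace of the monodromy is $\cos\pi(u+v)+\frac{2\pi^2\zeta}{\Gamma(1-u)\Gamma(1-v)}$. Thus the whole three-dimensional phase-lock area portrait, and the action of the Poincar\'e map on it, are given by explicit formulas.
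\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The model and its isomonodromic foliation. Brief description of the results}

The phase difference across an overdamped Josephson junction driven by a harmonic current obeys the equation $d\phi/dt=-\sin\phi+B+A\cos\omega t$. We take $A,\omega>0$ and put $\tau=\omega t$, $\theta=\phi+\frac\pi2$, $\ell=B/\omega$, $a=1/\omega$, $s=A/\omega$. This gives the family
\begin{equation}\label{jos}
\frac{d\theta}{d\tau}=a\cos\theta+\ell+s\cos\tau,\qquad(\ell,a,s)\in\mcj:=\rr\times\rr_+^2 .
\end{equation}
Its {\it rotation number} is $\rho=\lim_{\tau\to\infty}\theta(\tau)/\tau$. The {\it phase-lock areas} are the level sets $L_r=\{\rho=r\}\subset\mcj$ with non-empty interior. A solution $\theta$ is twice the polar angle of a solution of the system
\begin{equation}\label{real}
2\dot\eta_1=(a-\mu)\eta_2,\qquad2\dot\eta_2=(a+\mu)\eta_1,\qquad\mu=\ell+s\cos\tau .
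\end{equation}
Let $M=(M_{ij})\in SL_2(\rr)$ be its transfer matrix over $[0,2\pi]$, and set $\Delta=\frac12\tr M$. The following is known.

1) Phase-lock areas exist only for $r\in\zz$ \cite{BKT}.

2) For fixed $\omega$ each area is an infinite chain of domains separated by points \cite{KR}. These points, the {\it constrictions}, are characterized by $M=\pm Id$ \cite[proposition 2.2]{GKFS}.

3) At a constriction $\ell=\rho$, and the constrictions form analytic curves in $\mcj$ \cite{BG}.

4) For $\ell\in\zz$ and $k\in\nn$ exactly one constriction curve $\mcc_{\ell,k}$ lands at $(\ell,0,s_{\ell,k})$, where $s_{\ell,k}$ is the $k$-th positive zero of the Bessel function $J_\ell$ \cite[theorem 1.17]{G}.

5) As $\omega\to0$, the rescaled portrait near $(B,A)=(0,1)$ converges to a parquet made of squares, half-strips and one sector \cite{G26}.

Yu.~Bibilo and A.~Glutsyuk \cite[subsection 6.2]{BG} included (\ref{jos}) in the family
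\begin{equation}\label{ext}
\frac{d\theta}{d\tau}=\ell+s\big(xy+y\cos\theta+\cos\tau+x\cos(\theta-\tau)\big)
\end{equation}
as the cross-section $x=0$, $y=a/s$. (In their notation $x=2\chi$.) Its {\it dynamical isomonodromic foliation} consists of the graphs of solutions of the system
\begin{equation}\label{sys}
x'=y(1-x^2)-\frac\ell sx,\qquad y'=-x(1-y^2)+\frac{\ell-1}sy,\qquad{}'=\frac d{ds},
\end{equation}
with constant $\ell$. The ratio $w=y/x$ solves the Painlev\'e 3 equation
\begin{equation}\label{p3}
w''=\frac{(w')^2}w-\frac{w'}s-2\ell\frac{w^2}s+\frac{2\ell-2}s+w^3-\frac1w .
\end{equation}

\begin{theorem}[{\cite[theorem 1.24]{G}}]\label{mer}
Every solution of (\ref{sys}) is meromorphic along $\rr_+$. At each pole one of the functions $x,y$ has a simple pole, while the other is holomorphic and equals $\pm1$.
\end{theorem}

The change $(x,y,\theta)\mapsto(-x,-y,\theta+\pi)$ preserves (\ref{ext}) and (\ref{sys}), so we identify $a$ with $-a$.

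\begin{definition}
For $(\ell,a,s_0)\in\mcj$ take the solution of (\ref{sys}) with $x(s_0)=0$, $y(s_0)=a/s_0$. If $x$ has a next zero $s_1>s_0$, set $\hp(\ell,a,s_0)=(\ell,s_1|y(s_1)|,s_1)$. We call $\hp$ the {\it continued Poincar\'e map}. The {\it Poincar\'e map} $\mcp$ of \cite{BG,G} is its restriction to those points for which the solution has no poles in $(s_0,s_1)$.
\end{definition}

The map $\mcp$ was proposed in \cite{BG} as a self-similarity of the phase-lock areas. The corresponding transport of constrictions is studied numerically in \cite{T26}. Our starting point is the following local result.

\begin{theorem}[{\cite[theorem 1.23]{G}}]\label{loc}
The map $\mcp$ is defined near the plane $\{a=0\}$ and extends analytically to it. There it sends $(\ell,0,s)$ to $(\ell,0,s^*)$, where $s<s^*$ are consecutive zeros of a real solution of the $\ell$-th Bessel equation. It sends the germ of $\mcc_{\ell,k}$ at its landing point to that of $\mcc_{\ell,k+1}$.
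\end{theorem}

Thus on the plane $a=0$ the map $\mcp$ adds $\pi$ to the argument of the Hankel function $H^{(1)}_\ell(s)$. We extend this argument to a coordinate system on all of $\mcj$ (Theorem \ref{chart}) and show that $\hp$ becomes piecewise rational in it (Theorem \ref{map}). There is no restriction on the parameters. In particular, the results cover the part of $\mcj$ where $\mcp$ does not exist, and where $\hp$ mixes different phase-lock areas.

\subsection{Global coordinates on the parameter space}

Set
\[
h_0(u,v)=\max\Big(0,\frac1{\Gamma(u)\Gamma(v)}\Big),\qquad
h_1(u,v)=\frac{\Gamma(1-u)\Gamma(1-v)}{\pi^2}\sin^2\frac{\pi(u+v)}2\quad(u,v<1),
\]
\[
h(u,v)=\begin{cases}h_1(u,v),&\text{if }\max(u,v)<\dist\big(\min(u,v),2\zz\big),\\ h_0(u,v)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{chart}
There are real analytic functions $u,v,\zeta$ on $\mcj$ with the following properties.

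1) The map $(u,v,\zeta)$ is a diffeomorphism of $\mcj$ onto $\{(u,v,\zeta)\in\rr^3\mid\zeta>h(u,v)\}$.

2) One has $\ell=v-u$ and
\begin{equation}\label{trace}
\Delta=\cos\pi(u+v)+\frac{2\pi^2\zeta}{\Gamma(1-u)\Gamma(1-v)} .
\end{equation}

3) One has $\ du\wedge dv\wedge\dfrac{d\zeta}\zeta=\dfrac as\,d\ell\wedge da\wedge ds$.

4) The function $u$ extends analytically to $\{a=0\}$, where $\pi u$ is a branch of $\arg\big(iH^{(1)}_\ell(s)\big)$.
\end{theorem}

The coordinates are obtained from one complex monodromy invariant $R$, defined in (\ref{R}), by the formulas
\begin{equation}\label{def}
R=|R|e^{i\pi u},\qquad v=u+\ell,\qquad1-|R|^2=\frac1{\zeta\,\Gamma(u)\Gamma(v)} .
\end{equation}

\subsection{The normal form of the Poincar\'e map}

Consider the birational map
\[
\mct(u,v,\zeta)=\Big(u+1,\ v+1,\ \frac\zeta{uv}\Big).
\]

\begin{theorem}\label{map}
1) In the coordinates $(u,v,\zeta)$ the map $\hp$ is the first return map of $\mct$ to $\{\zeta>0\}$. That is,
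\[
\hp=\mct\ \text{ if }uv>0;\qquad\hp=\mct^2\ \text{ if }\min(u,v)<-1\text{ and }\max(u,v)>0,
\]
and $\hp$ is undefined at all other points of $\mcj$.

2) The map $\mcp$ is the restriction of $\hp$ to $\{u,v>0\}$. Every iterate $\mcp^k$ is a diffeomorphism of this domain onto $\{u,v>k\}$.
\end{theorem}

\subsection{Phase-lock areas and poles of Painlev\'e 3 solutions}

Put $I_0=(-\infty,1)$, $I_j=(j,j+1)$ for $j\in\nn$, and
\[
\mcl_{j,k}=\{(u,v)\in I_j\times I_k,\ (-1)^{j+k}\Delta>1\}\subset\mcj .
\]

\begin{corollary}\label{areas}
1) The components of the interior of $L_r$ are the sets $\mcl_{j,k}$ with $k-j=r$. The constriction curves are the $\zeta$-lines over the points $(u,v)\in\nn^2$. The line over $(u,v)$ is $\mcc_{v-u,\min(u,v)}$.

2) The map $\hp$ restricts to diffeomorphisms $\mcc_{\ell,k}\to\mcc_{\ell,k+1}$ and, for $j,k,r\ge1$,
\[
\mcl_{j,k}\to\mcl_{j+1,k+1},\qquad\mcl_{0,0}\cap\{u,v<0\}\to\mcl_{0,0},\qquad\mcl_{0,r}\cap\{u<-1\}\to\mcl_{0,r+2}.
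\]
\end{corollary}

So the lowest component of $L_0$ is a copy of a proper part of itself, and the lowest component of $L_{r+2}$ is a copy of a part of $L_r$.

\begin{corollary}\label{poles}
Let $w$ be the solution of (\ref{p3}) defined by a point $(\ell,a,s_0)\in\mcj$. It has infinitely many poles with residue $1$ in $(s_0,\infty)$ if and only if $|R|<1$. It has this property and has no zero with derivative $1$ in $(s_0,\infty)$ if and only if $(u+k)(v+k)>0$ for all integers $k\ge0$.
\end{corollary}

\begin{remark}
These statements answer Problems 1.10, 1.11 and 1.28 of \cite{G} and contain its Conjecture 1.6. We have no closed formula for $a$ in terms of $(u,v,\zeta)$, and we do not treat Conjecture 1.7 of \cite{G}, which concerns the projection of constriction curves to the $a$-axis.
\end{remark}

\subsection{Plan of the proof. Related work}

In Subsections 2.1 and 2.2 we attach two winding indices to a solution of (\ref{sys}) and follow them through its zeros and poles. In Subsection 2.3 we construct $u,v,\zeta$ and prove (\ref{trace}). Subsection 2.4 computes the Jacobian. It shows that $\zeta$ is monotone along each component of a level curve of $(u,v)$. In Subsection 2.5 we find the limits of $\zeta$ at the ends of these components by estimates in the hyperbolic plane. An intersection count then shows that each level curve is connected, and this proves Theorem \ref{chart} (Subsection 2.6). The other results are deduced in Subsection 2.7.

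The isomonodromic deformations used here go back to \cite{J}. The number $1-|R|^2$ is a form of the transition cross-ratio, which serves in \cite{BG} as a local parameter on constriction curves. The link between constrictions, entire solutions and three-term recurrences is due to Buchstaber and Tertychnyi \cite{BT}. The closest global results on real Painlev\'e 3 solutions are those of Guest and Hertling \cite{GH}, who determine the order of zeros and poles from monodromy data in the sinh-Gordon case. See \cite{EG,ST} for other Painlev\'e equations. Statement 3) of Theorem \ref{chart} is an instance of the symplectic nature of monodromy maps \cite{Bo}, and our proof of it uses the idea of Goldman's twist flow \cite{Go}. Formula (\ref{trace}) has the shape of the semiclassical quantization conditions for periodic potentials \cite{ZJ}. The partition into the cells $I_j\times I_k$ is affinely equivalent to the limit parquet of \cite{G26}.

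\section{Proof of main results}

\subsection{Distinguished solutions of Riccati equations and their indices}

Supplement (\ref{ext}) by the equation $\theta_s=\sin\tau+y\sin\theta-x\sin(\theta-\tau)$. Equality of the mixed derivatives reduces to (\ref{sys}) and its consequence $(sxy)'=s(y^2-x^2)$. In the variables $z=e^{i\tau}$, $\Phi=e^{i\theta}$ this compatible pair reads
\begin{align}
z\Phi_z&=\Big(\ell+sxy+\frac s2(z+z^{-1})\Big)\Phi+\frac s2\big((y+xz^{-1})\Phi^2+y+xz\big),\label{rz}\\
\Phi_s&=\frac12(z-z^{-1})\Phi+\frac12\big((y-xz^{-1})\Phi^2-y+xz\big).\label{rs}
\end{align}

\begin{lemma}\label{dis}
Let $\mcv_0,\mcv_1,\mcv_2$ be real vector fields of degree at most two on the projective line, analytic in parameters. Let $\Phi^0$ be a simple attracting zero of $\mcv_0$. Then the equation $\dot\Phi=e^{-t}\mcv_0+\mcv_1+e^t\mcv_2$ has a unique solution tending to $\Phi^0$ as $t\to-\infty$. It is the limit, as $t_0\to-\infty$, of the solutions with $\Phi(t_0)=\Phi^0$. It is analytic in the parameters, and it tends to $\Phi^0$ uniformly in a complex neighborhood of each parameter value.
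\end{lemma}

\begin{proof}
Take a small disc centered at $\Phi^0$. For $t$ close enough to $-\infty$ the field points into the disc, and the distance between two solutions in it has logarithmic derivative at most $-ce^{-t}$, $c>0$. This holds uniformly for nearby complex parameters. All the statements follow from this contraction.
\end{proof}

Apply the lemma to (\ref{rz}) on the semiaxes $z=\pm e^t$. We get a solution $\Phi_-$ on $\rr_-$ with $\Phi_-(0)=0$ and a solution $\Phi_+$ on $\rr_+$ with $\Phi_+(0)=-1/x$. Along a solution of (\ref{sys}) both satisfy (\ref{rs}). Indeed, in a local coordinate the defect in (\ref{rs}) is $O(e^{-t})$. By compatibility it solves the equation in variations for (\ref{rz}), whose non-zero solutions grow at least as $\exp(ce^{-t})$ when $t\to-\infty$. So it vanishes.

Define continuous angles by
\[
\Phi_-(-e^t)=\tan\frac{\varphi_-(t)}2,\quad\varphi_-(-\infty)=0;\qquad-\frac1{\Phi_+(e^t)}=\tan\frac{\varphi_+(t)}2,\quad\varphi_+(-\infty)=2\arctan x .
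\]
Then
\begin{equation}\label{pr}
\dot\varphi_-=(\ell+sxy-s\cosh t)\sin\varphi_-+sy-sx\Big(e^{-t}\sin^2\frac{\varphi_-}2+e^t\cos^2\frac{\varphi_-}2\Big).
\end{equation}
For $k\in\zz$ put $\ind\varphi=k$ if $|\varphi-k\pi|<\frac\pi2$, and $\ind\varphi=k-\frac12$ if $\varphi=(k-\frac12)\pi$. The {\it indices} of the point $(\ell,x,y,s)$ are
\[
m=\ind\varphi_-(0),\qquad n=\ind\varphi_+(0).
\]
We also use the coordinate $V=\frac{\Phi+1}{\Phi-1}$, in which $-V_\pm=\tan\frac12(\varphi_\pm\mp\frac\pi2)$. Continue $\Phi_+$ through the upper half-plane and set
\begin{equation}\label{R}
R=\frac{\Phi_+\Phi_--1}{\Phi_+-\Phi_-}\Big|_{z=-1}=\frac{V_-+V_+}{V_--V_+}\Big|_{z=-1}.
\end{equation}
We shall see in Subsection 2.3 that $R$ is well defined and finite on $\mcj$. At $z=\pm1$ equation (\ref{rs}) becomes
\begin{equation}\label{vs}
V_s=(\pm x-y)V .
\end{equation}
Hence {\it $m$, $n$ and $R$ are constant along every arc of a solution of (\ref{sys}) without poles.}

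There are two symmetries of (\ref{sys}) and (\ref{rz}). The {\it sign change} $(x,y,\Phi)\mapsto(-x,-y,-\Phi)$ reverses the signs of $m,n,R$. The second symmetry is
\[
\iota:(\ell,x,y,z,\Phi)\mapsto(1-\ell,-y,x,-z,-z/\Phi),
\]
and $\iota^2$ is the sign change. It takes $\Phi_+$ to $e^t\tan(\varphi_+/2)$, which tends to $0$ and hence is the new $\Phi_-$. The new $\varphi_-$ and the old $\varphi_+$ start in $(-\pi,\pi)$ and pass odd multiples of $\pi$ together, so they coincide at $t=0$. Using also $\iota^2$, we see that $\iota$ interchanges $\Phi_\pm$ and sends $(m,n)$ to $(n,-m)$. At $z=-1$ it sends $V$ to $-V$.

\begin{lemma}\label{walls}
There are analytic functions $0<\la_1<\la_2<\dots\to\infty$ of $(\ell,s)$ such that on $\mcj$
\[
m=0\text{ for }a<\la_1,\qquad m=k-\tfrac12\text{ for }a=\la_k,\qquad m=k\text{ for }\la_k<a<\la_{k+1}.
\]
One has $n(\ell,a,s)=m(-\ell,a,s)$, $\ \la_1>s-\ell$ and $\limsup_{s\to0}\la_k\le|\ell|$.
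\end{lemma}

\begin{proof}
For $x=0$ the angles satisfy
\begin{equation}\label{pr0}
\dot\varphi_\pm=a-(s\cosh t\pm\ell)\sin\varphi_\pm .
\end{equation}
This gives the formula for $n$. The angle $\varphi_-$ vanishes for $a=0$, and the equation in variations gives $\partial_a\varphi_->0$. For every $T>0$ we have $\varphi_-(0)\ge\int_{-T}^0(a-|\ell|-s\cosh t)\,dt$. So $\varphi_-(0)\to\infty$ both when $a\to\infty$ and when $s\to0$ with fixed $a>|\ell|$. Define $\la_k$ by $\varphi_-(0)=(k-\frac12)\pi$. If $a\le s-\ell$, then $\dot\varphi_-\le a(1-\sin\varphi_-)$ as long as $\varphi_-\in[0,\frac\pi2]$, so $\varphi_-$ never reaches $\frac\pi2$.
\end{proof}

The surfaces $a=\la_k(\ell,s)$ will be called {\it walls}.

\subsection{Passage through zeros and poles}

Consider a non-zero real solution of (\ref{sys}). Denote the zeros and poles of $x$ and $y$ by $X_0,X_\infty,Y_0,Y_\infty$, and call them {\it events}. By (\ref{sys}) and Theorem \ref{mer}, $X_0$ and $Y_\infty$ are the poles of $w$ with residues $1$ and $-1$, while $X_\infty$ and $Y_0$ are its zeros with derivatives $1$ and $-1$.

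\begin{lemma}\label{jump}
The passage through a pole depends analytically on the initial condition and on $\ell$, and it preserves $R$. At a pole of $y$ with $x=1$ the indices $(m,n)$ are replaced by $(1-m,1-n)$.
\end{lemma}

\begin{proof}
Let $s_*$ be a pole of $y$ with $x(s_*)=1$. Then $y=-(s-s_*)^{-1}+O(1)$. The function $\nu=s(1-x)y$ is holomorphic and $\nu(s_*)=s_*x'(s_*)$. Since $sx'=(1+x)\nu-\ell x$, we get $\nu(s_*)=\ell$. So $p=1/y$ and $q=y(\nu-\ell)$ are holomorphic. We have $\nu=\ell+pq$, $x=1-p\nu/s$, and (\ref{sys}) becomes the regular system
\[
p'=-x(1-p^2)-\frac{\ell-1}sp,\qquad q'=\frac{\ell-1-\nu}sq-x(\nu+pq).
\]
This proves analytic dependence.

Put $\widehat V=yV$ and $c=\frac12(z+z^{-1})$. Equation (\ref{rz}) becomes
\[
2z\widehat V_z=\nu c-q+sx(z-z^{-1})\widehat V-\big(\ell p+s(1+x)(1+pc)\big)\widehat V^2,
\]
which is analytic at $s=s_*$. The coefficient of $z^{-1}$ vanishes at the points $\widehat V_-(0)=-y$ and $\widehat V_+(0)=\frac\nu{s(1+x)}$, and these stay distinct on the projective line. By Lemma \ref{dis}, $\widehat V_\pm$ are analytic across $s_*$. By (\ref{vs}), at $z=\pm1$ they and their continuations satisfy $\widehat V_s=(y'/y-y\pm x)\widehat V$. The coefficient is holomorphic, because $y'/y-y=-xp+(\ell-1-\nu)/s$. So at each of the points $z=\pm1$ the passage multiplies the pair $(V_+,V_-)$ by a common non-zero real factor. In particular it preserves $R$. The two symmetries extend these conclusions to all poles.

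The angles $\psi_\pm=\varphi_\pm\mp\frac\pi2$ satisfy $-V_\pm=\tan(\psi_\pm/2)$. At $t=-\infty$ we have $\psi_-=\frac\pi2$, and $\psi_+$ is close to $0$. Write $-\widehat V_\pm=\tan(\hat\psi_\pm/2)$ with $\hat\psi_\pm$ continuous in $(t,s)$, normalized by $\hat\psi_-=\pi$, $|\hat\psi_+|<\pi$ at $(-\infty,s_*)$. Multiplication by $|y|$ lifts to a homeomorphism of the line of angles that fixes each point of $\pi\zz$. Hence the position of $(\hat\psi_-,\hat\psi_+)$ relative to $\pi\zz$ is that of $(\psi_-,\psi_+)$ for $s<s_*$, and that of $(2\pi-\psi_-,-\psi_+)$ for $s>s_*$. At $t=0$ this position does not depend on $s$, by the linear equation above. Therefore the indices after the pole are the values of $\ind(\pi-\varphi_\mp(0))$ before it.
\end{proof}

\begin{lemma}\label{exit}
Let $x,y>0$ at some moment. If $m\le0$, the next event is $Y_0$. If $m\ge1$, it is $Y_\infty$. If $m=\frac12$, there are no further events.
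\end{lemma}

\begin{proof}
Since $w>0$, the next event, if any, is $Y_0$ or $Y_\infty$. So it suffices to prove the three converse implications.

At $Y_0$ the right-hand side of (\ref{pr}) is negative for $\varphi_-=0$. Hence $\varphi_-\le0$ and $m\le0$.

Shortly before $Y_\infty$ we have $x\approx1$ and $y\gg1$. For $t\le0$ the right-hand side is positive at $\varphi_-=0$, so $\varphi_-\ge0$. It is arbitrarily large for $\varphi_-\in[0,\pi]$, $t\in[-1,0]$. Hence $m\ge1$.

Suppose now that there are no further events. We use the identities
\[
w'=2y^2-1-w^2+\frac{2\ell-1}sw,\qquad(\ln sxy)'=w-\frac1w .
\]
If $y\le\frac12$ for all large $s$, then eventually $w'\le-\frac14$, which contradicts $w>0$. So $y>\frac12$ at arbitrarily large moments. As the field (\ref{sys}) is bounded on bounded sets for $s\ge1$, this yields $\int^\infty(x+y)\,ds=\infty$.

If $w\to0$, then $xy\to0$ and $y^2=xyw\to0$, which was just excluded. If $w\to\infty$, then $xy\to\infty$ and $y\to\infty$. The first equation in (\ref{sys}) then gives $x\ge\frac12$ eventually, and the second gives $y'\ge y^2/4$, which forces a pole. So $w(s_j)$ stays in a compact subset of $\rr_+$ for some $s_j\to\infty$.

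For $e^t<\min(w,w^{-1})$ the field (\ref{pr}) points into the segment $[0,\pi]$, so $\varphi_-\in[0,\pi]$ for such $t$. Fix a large $s_1$ and follow the curve $s=s_1e^{-t}$, $t\le0$. At its points with $s=s_j$, $j$ large, we have $\varphi_-\in[0,\pi]$. By (\ref{rz}) and (\ref{rs}), along the curve
\[
\frac{d\Phi_-}{dt}=sy+(\ell+sxy-se^{-t})\Phi_--sxe^{-t}\Phi_-^2 .
\]
This equation also keeps $\varphi_-$ in $[0,\pi]$. Thus $\varphi_-(0)\in[0,\pi]$ for all large $s$. But (\ref{vs}) gives $\partial_s\varphi_-(0)=-(x+y)\cos\varphi_-(0)$. Since $\int^\infty(x+y)\,ds=\infty$, the only solution staying in $[0,\pi]$ is $\frac\pi2$. So $m=\frac12$.
\end{proof}

\begin{proposition}\label{table}
The map $\hp$ is defined exactly in the following cases. It is analytic there, and $R\circ\hp=\pm R$.
\begin{center}
\begin{tabular}{l|l|l}
indices&events up to the return&indices of the image\\\hline
$m=n=0$&$Y_0X_0$&$(0,0)$\\
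$m,n\ge1$&$Y_\infty X_0$&$(m-1,n-1)$\\
$m\ge2$, $n=0$&$Y_\infty X_\infty Y_0X_0$&$(m-2,0)$\\
$m=0$, $n\ge2$&$Y_0X_\infty Y_\infty X_0$&$(0,n-2)$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
A solution starting on $\mcj$ enters the quadrant $x,y>0$. After a $Y$-event it lies in the quadrant $x>0>y$, which $\iota$ maps to the former one. So Lemmas \ref{jump} and \ref{exit} give the following rule for $x>0>y$, in which we apply the sign change after the event to return to $x,y>0$. If $n\le0$, the next event is $X_0$ and the new indices are $(-m,-n)$. If $n\ge1$, it is $X_\infty$ and they are $(m+1,n-1)$. If $n=\frac12$, there are no further events.

This gives the first two rows, and shows that there is no return if $m=\frac12$ or $n=\frac12$. In the remaining cases, with $m\ge1$ and $n\ge1$ respectively,
\[
(m,0)\xrightarrow{Y_\infty}(1-m,1)\xrightarrow{X_\infty}(2-m,0),\qquad
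(0,n)\xrightarrow{Y_0}(0,n)\xrightarrow{X_\infty}(1,n-1)\xrightarrow{Y_\infty}(0,2-n).
\]
If the non-zero initial index is $1$, the two poles alternate forever. If it is $\frac32$, the events stop. If it is at least $2$, we get the last two rows. Analyticity and the statement on $R$ follow from Lemma \ref{jump} and simplicity of the zeros of $x$.
\end{proof}

\subsection{Stokes multipliers and construction of the coordinates}

Set $e_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $e_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $e_3=\diag(1,-1)$. For $x=0$ equation (\ref{rz}) is the equation for $\Phi=Y_1/Y_2$, where
\begin{equation}\label{lin}
z\frac{dY}{dz}=\bA Y,\qquad\bA=\frac\mu2e_3+\frac a2e_2,\qquad\mu=\ell+\frac s2(z+z^{-1}).
\end{equation}
On the unit circle this is (\ref{real}), with $Y_{1,2}=\eta_1\pm i\eta_2$. There it preserves the form $\langle Y,\widetilde Y\rangle=Y_1\overline{\widetilde Y_1}-Y_2\overline{\widetilde Y_2}$.

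Let $\hh=\{\im z\ge0\}\setminus\{0\}$ and $E=z^{\ell/2}e^{s(z-1/z)/4}$, $0\le\arg z\le\pi$. We use the sectorial normalization theorem with parameters \cite{Si,JMU} in the following form. System (\ref{lin}) has a fundamental matrix on $\hh$
\[
U=(f,g)=H(z)\diag(E,\ e^{i\pi\ell/2}E^{-1}),\qquad H(z)=Id+O(z)\text{ as }z\to0 .
\]
The matrix $H$ is holomorphic in $(\ell,a,s)$, and the estimate is uniform, in a complex neighborhood of each real point with $s>0$.

We have $\det U=e^{i\pi\ell/2}$. As $z\to0$ along $\rr_+$, the solution $f$ decays and $g$ grows. So $f$ is determined by its asymptotics there, hence it is real on $\rr_+$, and $f_1/f_2=\Phi_+$. Likewise $g$ is real on $\rr_-$ and $g_1/g_2=\Phi_-$. On the upper half-circle define the constants
\[
F=\langle f,f\rangle,\qquad G=-\langle g,g\rangle,\qquad K=\langle f,g\rangle .
\]
Evaluation at $z=-1$ and the identity $|K|^2+FG=|\det U|^2$ give
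\begin{equation}\label{FG}
R=e^{-i\pi\ell/2}K,\qquad G=|g(-1)|^2\cos\varphi_-(0),\qquad\xi:=1-|R|^2=FG .
\end{equation}
Thus $G$ vanishes exactly on the walls, and $\partial_aG\ne0$ there.

On $\rr_-$ the solution $\im(e^{-i\pi\ell/2}f)$ has zero Wronskian with $g$. Arguing in the same way on $\rr_+$, we get real constants $S_\pm$, the {\it Stokes multipliers}, such that
\[
\im(e^{-i\pi\ell/2}f)=-S_-g\ \text{ on }\rr_-,\qquad\im(e^{-i\pi\ell/2}g)=-S_+f\ \text{ on }\rr_+ .
\]
Evaluating $K$ at $z=-1$ and at $z=1$, we find
\begin{equation}\label{im}
\im R=S_-G,\qquad\im(e^{i\pi\ell}R)=S_+F .
\end{equation}
Let $\bM(z)$ be the monodromy matrix of (\ref{lin}) based at $z$. Continuing $f$ and $g$ across $\rr_-$ by reflection, we obtain at $z=1$
\begin{equation}\label{mon}
\begin{aligned}
\bM g&=\bar g=e^{-i\pi\ell}g+2iS_+e^{-i\pi\ell/2}f,\\
\bM f&=e^{i\pi\ell}f-2iS_-e^{i\pi\ell/2}\bar g=(e^{i\pi\ell}+4S_+S_-)f-2iS_-e^{-i\pi\ell/2}g .
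\end{aligned}
\end{equation}
Hence
\begin{equation}\label{tr0}
\Delta=\cos\pi\ell+2S_+S_- .
\end{equation}
If $\ell$ is replaced by $-\ell$, then $f,g$ are replaced by $e_2\overline{g(-\bar z)}$ and $-e_2\overline{f(-\bar z)}$. This preserves $K$, interchanges $F$ and $G$, and interchanges $S_+$ and $S_-$.

\begin{lemma}\label{jac}
1) At a point of $\mcj$ one has $S_-=0$ if and only if $-\ell$ is an eigenvalue of the operator
\[
(c_k)_{k\ge1}\mapsto\Big(\big(k+\tfrac{a^2}{4k}\big)c_k+\tfrac s2(c_{k-1}+c_{k+1})\Big)_{k\ge1},\qquad c_0=0,
\]
on square summable sequences. In this case $s\ge\ell+\max(1,a)$.

2) The function $R/a$ is analytic and has no zeros on $\mcj\cup\{a=0\}$. For $a=0$ it equals $\frac{\pi i}2H^{(1)}_\ell(s)$.
\end{lemma}

\begin{proof}
1) The equality $S_-=0$ means that $W=f/E$ is real on both semiaxes. Then $W$ extends by reflection to an entire function. It satisfies
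\[
2zW_1'=aW_2,\qquad2zW_2'=-aW_1-2\mu W_2,\qquad W(0)=(1,0).
\]
For $W_2=\sum_{k\ge1}c_kz^k$ these equations say that $W_1=1+\frac a2\sum c_kz^k/k$, that $c_1=-a/s$, and that $(c_k)$ is an eigenvector with eigenvalue $-\ell$. Conversely, an eigenvector has $c_1\ne0$ and can be normalized in this way. It defines a solution $EW$ with $W$ real and holomorphic in the unit disc, and this solution is $f$. At an index $k$ where $|c_k|$ is maximal we get $k+\frac{a^2}{4k}+\ell\le s$. It remains to note that $k+\frac{a^2}{4k}\ge\max(1,a)$.

2) Suppose that $R=0$ and $a>0$. Then $FG=1$, so $S_-=0$ by (\ref{im}), and $W$ is entire. The function $g^*(z)=e_1\overline{g(1/\bar z)}$ solves (\ref{lin}), and $g^*/E$ is bounded as $z\to\infty$ in $\hh$. On the half-circle $\det(f,g^*)=K=0$. So $W$ is bounded, hence constant. This contradicts $c_1\ne0$.

To first order in $a$, variation of constants gives $\bar K=\frac a2e^{i\pi\ell/2}\int E^{-2}\frac{dz}z$. The path lies in $\hh$, leaves $0$ along $\rr_-$ and goes to $+\infty$. Therefore $R=0$ for $a=0$, and by \cite[section 6.21]{W}
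\[
\partial_aR|_{a=0}=\frac12\int_{-\infty}^{\infty+i\pi}e^{s\sinh t-\ell t}dt=\frac{\pi i}2H_\ell^{(1)}(s)\ne0 .\qedhere
\]
\end{proof}

Let $\pi u$ be the continuous argument of $R/a$ on $\mcj\cup\{a=0\}$ that lies in $(0,\pi)$ for $a=0$, $\ell\ge0$, $s\le1$. This choice is possible because there $\im(iH^{(1)}_\ell)=J_\ell>0$. Put $v=u+\ell$. Then $\frac\pi2(u+v)$ is a continuous argument of $K$, so it is even in $\ell$. Thus {\it the change $\ell\mapsto-\ell$ interchanges $u$ and $v$.} For $a=0$ and $\ell\ge0$ the function $u$ increases from $0$ to $\infty$ with $s$, by the Wronskian formula and the asymptotics of Bessel functions. By the symmetry, $u>0$ on the whole plane $a=0$. Formulas (\ref{im}) take the form
\begin{equation}\label{sin}
|R|\sin\pi u=S_-G,\qquad|R|\sin\pi v=S_+F .
\end{equation}

\begin{lemma}\label{range}
The following statements hold on $\mcj$, together with their analogues for $v$, $S_+$ and $-\ell$.

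1) One has $u>0$ for $a<\la_1$, and $-k<u<1-k$ for $\la_k<a<\la_{k+1}$. On the wall $a=\la_k$ one has $u=1-k$ and $\partial_au\ne0$.

2) One has $S_-=0$ if and only if $u\in\nn$.

3) One has $u>0$ if $s\ge\ell+a$, and $u<1$ if $s<\ell+\max(1,a)$.
\end{lemma}

\begin{proof}
The operator in Lemma \ref{jac} is a bounded self-adjoint perturbation of $\diag(k)$. So its eigenvalues $\Lambda_j(a,s)$ are continuous for $a\ge0$. On each surface $\ell=-\Lambda_j(a,s)$ the function $u$ is an integer by (\ref{sin}). Hence it is constant there, and it is positive, as we see by letting $a\to0$. Thus $S_-=0$ implies $u\in\nn$.

For $a\ge\la_1$ we have $a>s-\ell$, so $S_-\ne0$. By (\ref{sin}), in this region $u$ is an integer exactly on the walls, and $\partial_au\ne0$ on them. On the $k$-th wall $\Phi_-(-1)=(-1)^{k-1}$, so $R=(-1)^{k-1}$ and $u\equiv k-1\pmod2$. On the ray $\ell=0$, $s=\frac12$ the multiplier $S_-$ has no zeros, and $u$ starts in $(0,1)$. By parity and transversality, its values at the walls are successively $0,-1,-2,\dots$ Each wall is connected, so $u=1-k$ on the whole $k$-th wall. This also gives the bounds between the walls.

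For $a<\la_1$ we have $G\ne0$, so $u=0$ would imply $S_-=0$, which is impossible. As $u>0$ at $a=0$, Statement 1) is proved. Statement 2) now follows from (\ref{sin}), and the first half of 3) from $\la_1>s-\ell$. Finally, the set $\{s<\ell+\max(1,a)\}$ is connected and contains the above ray, and $u\ne1$ on it by Lemma \ref{jac}.
\end{proof}

The functions $G$ and $1/\Gamma(u)$ have the same zeros, and both have non-zero $a$-derivative at them. So $G\,\Gamma(u)$ is analytic and has no zeros on $\mcj$. It is positive, as it is so for $a<\la_1$. The same holds for $F\,\Gamma(v)$. We define
\[
\zeta=\frac1{FG\,\Gamma(u)\Gamma(v)}>0,
\]
in agreement with (\ref{def}). This function is even in $\ell$. Where $\xi\ne0$, formulas (\ref{tr0}) and (\ref{sin}) give
\begin{equation}\label{tr1}
\Delta=\cos\pi\ell+2(\xi^{-1}-1)\sin\pi u\sin\pi v=\cos\pi(u+v)+2\xi^{-1}\sin\pi u\sin\pi v .
\end{equation}
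By Euler's reflection formula and continuity this proves (\ref{trace}). Statements 2) and 4) of Theorem \ref{chart} are established.

\begin{lemma}\label{shift}
The domain of $\mcp$ is $D=\{u,v>0\}$. One has $\mcp(D)\subset D$ and $u\circ\mcp=u+1$.
\end{lemma}

\begin{proof}
The first two claims follow from Proposition \ref{table} and Lemma \ref{range}. The set $D=\{a<\min_\pm\la_1(\pm\ell,s)\}$ is connected, and $u\circ\mcp-u$ is continuous and integer-valued on it. It tends to $1$ as $a\to0$, by Theorem \ref{loc}.
\end{proof}

\subsection{The Jacobian}

\begin{proposition}\label{vol}
On $\mcj$ one has $\ u_s(\ln\zeta)_a-u_a(\ln\zeta)_s=a/s$.
\end{proposition}

Since $v=u+\ell$, this is Statement 3) of Theorem \ref{chart}.

\begin{proof}
In this proof a dot denotes the derivative along the vector field
\[
\dot\ell=0,\qquad\dot a=\frac{s\Delta_s}{\pi a},\qquad\dot s=-\frac{s\Delta_a}{\pi a}.
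\]
We compute $\dot u$ in two ways. The traceless matrix
\[
N(z)=-i(\bM(z)-\Delta\,Id)=\sum_{k\in\zz}N_kz^k,\qquad N_k=\sum_{j=1}^3n_{j,k}e_j,
\]
is holomorphic on $\cc^*$ and satisfies $zN_z=[\bA,N]$. For real $z$ we have $\overline\bM=\bM^{-1}=2\Delta\,Id-\bM$, so all $n_{j,k}$ are real. On the unit circle $iN$ lies in $su(1,1)$, the real span of $e_1,ie_2,ie_3$. Hence $n_{1,k}$ is odd in $k$, while $n_{2,k}$ and $n_{3,k}$ are even. The equation for $N$ gives $n_{3,1}=an_{1,1}$. The formula $\delta\tr\bM=\oint\tr(\bM\,\delta\bA)\frac{dz}z$ then gives
\[
\Delta_a=\pi n_{2,0},\qquad\Delta_s=-\pi n_{3,1}=-\pi an_{1,1}.
\]
Put $B_0=\frac12N_0+\sum_{k>0}N_kz^k$. Comparing Laurent coefficients with those of $zN_z+[N,\bA]=0$, we obtain
\begin{align*}
z(B_0)_z+[B_0,\bA]&=\frac s8\big[N_1-N_{-1}-(z-z^{-1})N_0,\ e_3\big]\\
&=-\frac s2n_{1,1}e_2+\frac s4n_{2,0}(z-z^{-1})e_1=\frac{\dot a}2e_2-\frac{a\dot s}4(z-z^{-1})e_1 .
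\end{align*}
Therefore $B=B_0+\frac{\dot s}4(z-z^{-1})e_3$ satisfies $\dot\bA=zB_z+[B,\bA]$. So $\dot U=BU+UC$ with a constant traceless matrix $C$.

By the asymptotics of $U$, the matrix $UCU^{-1}=\dot UU^{-1}-B$ is bounded as $z\to0$ in $\hh$. Both $E^2$ and $E^{-2}$ are unbounded there, so $C=ce_3$. The number $c$ is real, because $f$ and $B$ are real on $\rr_+$. Hence it cancels in $\dot K$. On the unit circle $B-\frac12N\in su(1,1)$, by the parities above, and $N$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Thus $\dot K=\langle Nf,g\rangle$. By (\ref{mon}) and (\ref{sin}),
\[
\dot K/K=-i\big(e^{i\pi\ell}+4S_+S_--\Delta+2ie^{-i\pi v}\sin\pi u\big).
\]
Taking the imaginary part and using (\ref{tr0}), we get $\pi\dot u=-(\Delta-\cos\pi(u+v))$.

On the other hand, (\ref{trace}) gives
\[
\pi\dot u=\frac sa(\Delta_su_a-\Delta_au_s)=\frac sa\big(\Delta-\cos\pi(u+v)\big)\big(u_a(\ln\zeta)_s-u_s(\ln\zeta)_a\big).
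\]
The analytic function $\Delta-\cos\pi(u+v)$ is non-zero where $u,v<1$, so we may cancel it.
\end{proof}

\subsection{The ends of level curves}

In this subsection we fix values $u\le v$ and put $\ell=v-u\ge0$. Let $\gamma$ be the corresponding level set in the quadrant $(\rr^2_+)_{a,s}$. Constants may depend on $\ell$. In the coordinate $V=\eta_1/(i\eta_2)$ equation (\ref{lin}) reads
\begin{equation}\label{V}
2zV_z=(\mu-a)-(\mu+a)V^2 .
\end{equation}
Where $\mu\ge a$, set $V_*=\sqrt{(\mu-a)/(\mu+a)}$.

Along the unit circle (\ref{V}) acts by isometries of the hyperbolic plane $\{\re V>0\}$. From now on $\dist$ is the hyperbolic distance. For a solution $V$ in this half-plane and a positive Lipschitz function $c(\tau)$ we therefore have
\begin{equation}\label{speed}
\frac d{d\tau}\dist(V,c)\le\frac{|(\mu-a)-(\mu+a)c^2|}{2c}+\frac1c\Big|\frac{dc}{d\tau}\Big| .
\end{equation}

Let $v>0$. Put $\var=V_+(1)$, $Z=V_+(-1)$, $b=-V_-(-1)$. Then $F>0$, so $\var>0$ and $\re Z>0$. By (\ref{R}), $R=(b-Z)/(b+Z)$. Where $\xi\ne0$, this gives $|\im Z|/\re Z=2|\im R|/|\xi|$. Using continuity on the walls, we get
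\begin{equation}\label{d1}
\sinh\dist(Z,\rr_+)=\frac{2\pi\Gamma(v)}{|\Gamma(1-u)|}\,|R|\zeta .
\end{equation}
On $\gamma$ the product $|R|\zeta=\big(\zeta^2-\zeta/(\Gamma(u)\Gamma(v))\big)^{1/2}$ is a function of $\zeta$, and it increases from $0$ to $\infty$ on $(h_0,\infty)$. If also $u>0$, then $b>0$ and
\begin{equation}\label{d2}
|R|=\tanh\tfrac12\dist(Z,b).
\end{equation}

\begin{lemma}\label{eps}
Let $v>0$. Then $0<V_+\le1$ on $(0,1]$. If $a\le s+\ell$, then $V_+\ge V_*$ on $(0,1]$ and $\var^{-1}\le C(s+s^{-1/2})$. These statements hold for every real $\ell$. If $\ell>0$, $s\to0$ and $a\to a_0\le\ell$, then $\var\to\sqrt{(\ell-a_0)/(\ell+a_0)}$.
\end{lemma}

\begin{proof}
At $\varphi_+=\frac\pi2$ the right-hand side of (\ref{pr0}) increases with $t\le0$. So if $\varphi_+$ reached $\frac\pi2$, it could not fall below it before $t=0$, contrary to $n=0$. Thus $0\le\varphi_+<\frac\pi2$, that is, $0<V_+\le1$.

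If $a\le s+\ell$, then $V_*$ is defined and decreases on $(0,1]$. So the region $V_*\le V\le1$ is forward invariant and contains $V_+$. Moreover $2z(1/V_+)_z\le\mu+a$. Integrate this from $z=e^{-1}$, where $\mu-a\ge s/2$, to $z=1$. This gives the bound for $\var^{-1}$.

In the last statement, every limit of the functions $V_+(e^t)$ solves $2\dot V=(\ell-a_0)-(\ell+a_0)V^2$ and stays in $[0,1]$ for all $t\le0$. The only such solution is the non-negative equilibrium.
\end{proof}

\begin{proposition}\label{top}
If $s\to\infty$ along a sequence in $\gamma$, then $\zeta\to\infty$.
\end{proposition}

\begin{proof}
We first show that $a\ge s/2$ for large $s$. Otherwise the point lies in $D$ by Lemma \ref{range}, and $y<\frac12$ at it. In the square $|x|,|y|<1$ the derivative of $(1-x^2)(1-y^2)$ along (\ref{sys}) is $O(1/s)$. So the solution stays in the region $x^2,y^2\le\frac12$ for an arbitrarily long backward time, if $s$ is large. There the polar angle of $(x,y)$ has derivative
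\[
-1+\frac{2x^2y^2}{x^2+y^2}+O(1/s)\le-\frac13 .
\]
The indices stay equal to $(0,0)$. Hence the point lies in $\mcp^k(D)$ with $k$ arbitrarily large. By Lemma \ref{shift} this gives $u>k$, a contradiction.

Let $[\tau_1,\tau_2]=\{\tau\in[0,\pi]\mid|\mu|\le a\}$. On this segment the coefficients $a\pm\mu$ in (\ref{real}) are non-negative. They are at least $s/4$ where $|\cos\tau|\le\frac15$. So the transfer matrix $(t_{ij})$ over the segment has non-negative entries, and $t_{11},t_{22}\ge\cosh\kappa s$ with a constant $\kappa>0$.

If $v\le0$, then $a>s+\ell$ by Lemma \ref{range}. The coefficients are then positive on the whole circle, and $\Delta\ge\cosh\kappa s$. By (\ref{trace}), $\zeta\to\infty$.

Let $v>0$. Denote by $\Pi_\tau$ the geodesic $\rr_+$, taken at time $\tau$ and transported by the flow to time $\pi$. Then
\[
\cosh\dist(\Pi_{\tau_1},\Pi_{\tau_2})=t_{11}t_{22}+t_{12}t_{21}\ge\cosh\kappa s .
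\]
We claim that $\dist(Z,\Pi_{\tau_1})=O(\ln s)$. If $\tau_1=0$, this distance is zero. Otherwise $a<s+\ell$, and we apply (\ref{speed}) on $[0,\tau_1]$ with $c=\max(V_*,s^{-1})$. The initial distance is $O(\ln s)$ by Lemma \ref{eps}. The first term in (\ref{speed}) is at most $(\mu+a)/(2s)=O(1)$. The integral of the second term is at most $\ln s$, since $c$ is monotone. This proves the claim.

If $u\le0$, then $a>s-\ell$ and $\tau_2=\pi$. So $\dist(Z,\rr_+)\to\infty$, and $\zeta\to\infty$ by (\ref{d1}).

If $u>0$, use the symmetry $(\ell,\tau,V)\mapsto(-\ell,\pi-\tau,1/V)$. The number $\var$ for the parameter $-\ell$ equals $1/b$, so the same claim gives $\dist(b,\Pi_{\tau_2})=O(\ln s)$. Hence $\dist(Z,b)\to\infty$. By (\ref{d2}), $\xi\to0$ and $\zeta\to\infty$.
\end{proof}

Since $\xi<1$, we always have $\zeta>h_0$. If $u,v<1$, the right-hand side of (\ref{trace}) increases with $\zeta$. It equals $1$ at $\zeta=h_1$, and it equals one of the numbers $\cos\pi(u\pm v)$ at $\zeta=h_0$. So $h_0\le h_1$.

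\begin{proposition}\label{bottom}
Let a sequence in $\gamma$ leave every compact subset of the quadrant, with $s$ bounded. Then along a subsequence either $s\to0$, or $a\to0$ and $s$ has a positive limit. Moreover, along a further subsequence one of the following holds:

(i) $\zeta\to h_0$;

(ii) $u,v<1$, $\ s\to0$, $\ a\to\ell$, $\ a>s+\ell$, and $\zeta$ tends to $h_1$ from above.
\end{proposition}

\begin{proof}
On $\gamma$ we have $a<\la_k(\ell,s)$ for a fixed $k$. By Lemma \ref{walls} we may assume that $(a,s)\to(a_0,s_0)$, where either $a_0=0<s_0$, or $s_0=0$ and $a_0\le\ell$. In the former case $R\to0$ and $\xi\to1$, which gives (i). Let $s_0=0$. Then $u<1$ by Lemma \ref{range}. Passing to a subsequence, we are in one of three cases.

Case 1: $a>s+\ell$. Then $a_0=\ell$, and $v<1$ by Lemma \ref{range}. The coefficients of (\ref{real}) are positive, so $\Delta>1$. In the limit the system is nilpotent, so $\Delta\to1$. This gives (ii).

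Case 2: $a\le s$ and $\ell=0$. Then $0<u=v<1$ and $\Delta\to1$. By (\ref{tr1}), $\xi\to1$, which gives (i).

Case 3: $a\le s+\ell$ and $\ell>0$. Then $v>0$. Apply (\ref{speed}) on $[0,\pi]$ with $c\equiv\var$. By Lemma \ref{eps},
\[
\dist(Z,\var)\le\pi\Big((\ell+s+a)\big(\var-V_*|_{z=1}\big)+\frac s\var\Big)\to0 .
\]
By (\ref{d1}), $|R|\zeta\to0$. This gives (i).
\end{proof}

\subsection{Connectedness of level curves and the range of $\zeta$. Proof of Theorem \ref{chart}}

It remains to prove Statement 1). By Proposition \ref{vol}, the map $(u,v,\zeta)$ is a local diffeomorphism. By the symmetry in $\ell$, it suffices to show that for $u\le v$ the function $\zeta$ maps $\gamma$ bijectively onto $(h(u,v),\infty)$.

\smallskip
{\bf Step 1: $\gamma$ has exactly one component.} By Proposition \ref{vol}, $\gamma$ is a closed one-dimensional submanifold of the quadrant, and $\zeta$ has no critical points on it. So each component is a properly embedded line. We orient it by increasing $\zeta$.

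In both cases of Proposition \ref{bottom} the function $\zeta$ approaches its limit from above. So neither case can occur at the upper end of a component. Hence $s\to\infty$ at that end, and $\zeta\to\infty$ by Proposition \ref{top}. At the lower end $\zeta$ is bounded, so $s$ is bounded by Proposition \ref{top}.

Choose a regular value $s_1$ of $s|_\gamma$ so large that, on the ray $\{a=0,\ s\ge s_1\}$, the function $u$ exceeds its value on $\gamma$. By Proposition \ref{bottom}, $s<s_1$ near each lower end. So every component crosses the ray $\{s=s_1\}$ with total intersection number $+1$.

At a crossing $u_a\ne0$, and Proposition \ref{vol} gives $d\ln\zeta/ds=-a/(su_a)$ along $\gamma$. So the sign of the crossing is the sign of $-u_a$. Along the ray $\{s=s_1\}$ the function $u$ starts above the given level and tends to $-\infty$, by Lemma \ref{range}. Hence there are finitely many crossings, and the sum of their signs is $1$. This sum is the number of components.

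Thus $\zeta$ maps $\gamma$ bijectively onto an interval $(\zeta_0,\infty)$, and $(u,v,\zeta)$ is a diffeomorphism onto its image. By Proposition \ref{bottom}, either $\zeta_0=h_0$, or case (ii) occurs and $\zeta_0=h_1$.

\smallskip
{\bf Step 2: $\zeta_0=h$.} If $v\ge1$, case (ii) is impossible and $\zeta_0=h_0=h$.

If $v\le0$, then $a>s+\ell$ on $\gamma$, so $\Delta>1$ and $\rho=0$. Hence $\zeta_0=h_1$. This equals $h$ by definition, except when $v=0$ and $u\in2\zz$, in which case $h_0=h_1=0$.

Let $0<v<1$. The inequality $v<\min_{k\in\zz}|u-2k|$ in the definition of $h$ now means that $\cos\pi u<\cos\pi v$. In the coordinates $\eta$ the vector $f(1)$ is proportional to $(\var,-i)$. We compute $\langle\bM f,f\rangle/F$ from this, and also from (\ref{mon}):
\[
\Delta+\frac i2(\var M_{21}-\var^{-1}M_{12})=e^{i\pi\ell}-2ie^{i\pi v}\frac{S_-|R|}F .
\]
Multiplying by $e^{-i\pi v}$ and taking real parts gives
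\begin{equation}\label{side}
\var M_{21}-\var^{-1}M_{12}=2\,\frac{\cos\pi u-\Delta\cos\pi v}{\sin\pi v}.
\end{equation}

Suppose that $\cos\pi u>\cos\pi v$, so that $\ell>0$. In case (ii) we would have $M_{12}>0$, $M_{21}$ bounded, and $\var\to0$ by Lemma \ref{eps}. The left-hand side of (\ref{side}) would have non-positive upper limit, while the right-hand side has a positive limit. So $\zeta_0=h_0=h$.

Suppose that $\cos\pi u<\cos\pi v$ and, to the contrary, $\zeta_0<h_1$. The set $\{u,v<1,\ \zeta>h_1\}$ is connected, and it lies in the image by Step 1. On it $\Delta>1$, so $\rho$ is constant. The constant is $0$, as we saw for $v\le0$. Now take a point of $\gamma$ with $\zeta$ slightly less than $h_1$. There $|\Delta|<1$, so $\rho$ is small and non-zero. The rotation number is odd and non-decreasing in $\ell$, hence $0<\rho<1$. Thus $M$ turns every vector counterclockwise by an angle in $(0,\pi)$, and $M_{21}>0>M_{12}$. This contradicts (\ref{side}), whose right-hand side is negative. So $\zeta_0=h_1=h$.

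Finally, if $\cos\pi u=\cos\pi v$, then $u+v$ or $u-v$ is an even integer, and in both cases $h_0=h_1$. Theorem \ref{chart} is proved.\qed

\subsection{The normal form. Proofs of Theorem \ref{map} and Corollaries \ref{areas} and \ref{poles}}

\begin{proof}[Proof of Theorem \ref{map}]
By Lemma \ref{range}, the rows of Proposition \ref{table} correspond to the sets
\[
\{u,v>0\},\qquad\{u,v<0\},\qquad\{u<-1,\ v>0\},\qquad\{u>0,\ v<-1\}.
\]
They are connected, by Theorem \ref{chart}. The map $\hp$ preserves $\ell$ and $R^2$. So on each set it adds one and the same integer $k$ to $u$ and $v$.

On the first set $k=1$ by Lemma \ref{shift}. On the second set take $u=v=-\frac32$. Then $m$ changes from $2$ to $1$, so $k=1$. On the third set take $u=-\frac52$. Then $m$ changes from $3$ to $1$, so $k=2$. The fourth set is treated in the same way, using $n$.

As $\xi$ is preserved, the new value of $\zeta$ is $\zeta\,\frac{\Gamma(u)\Gamma(v)}{\Gamma(u+k)\Gamma(v+k)}$. This holds where $\xi\ne0$, and by continuity everywhere. So $\hp=\mct^k$, and this is the first iterate of $\mct$ with positive third coordinate. Outside the four sets either $uv=0$, or one of $u,v$ lies in $[-1,0)$ and the other is positive. Then no iterate of $\mct$ has a finite positive third coordinate. This proves Statement 1).

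Over $u,v>0$ the image of $\mcj$ is given by $0<\xi<1$, and $\mct$ preserves this condition. Together with Lemma \ref{shift} this proves Statement 2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{areas}]
If $|\Delta|>1$, then $\rho$ is a locally constant integer. If $|\Delta|<1$, then $\rho\notin\zz$. If $|\Delta|=1$, then $\theta(2\pi)-\theta(0)-2\pi\rho$ does not change sign as a function of $\theta(0)$, and an arbitrarily small change of $\ell$ in a suitable direction changes $\rho$. So the union of the interiors of the phase-lock areas is $\{|\Delta|>1\}$.

The function $1/\Gamma(1-u)$ has sign $(-1)^j$ on $I_j$ and vanishes on $\nn$. The right-hand side of (\ref{trace}) lies in $[-1,1]$ at $\zeta=h$. Hence $\{|\Delta|>1\}$ is the disjoint union of the sets $\mcl_{j,k}$. Each of them is the region above a continuous graph over $I_j\times I_k$, so it is connected. To find $\rho$ on it we may assume $k\ge j$. Take $\ell=k-j$, and choose $s$ so that $u=j+\frac12$ at $a=0$. By (\ref{tr1}), $(\ell,a,s)\in\mcl_{j,k}$ for small $a>0$. As $a\to0$ we have $\rho\to\ell$, so $\rho=k-j$.

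By (\ref{mon}), $M=\pm Id$ if and only if $S_+=S_-=0$ and $\ell\in\zz$. By Lemma \ref{range} this means $u,v\in\nn$. For integer $\ell\ge0$ one has $u=k$ and $u_s>0$ at $(\ell,0,s_{\ell,k})$. So the line over $(k,k+\ell)$ lands at this point and is $\mcc_{\ell,k}$. The case $\ell<0$ follows by symmetry.

Statement 2) follows from Theorem \ref{map}, because $\mct$ preserves the right-hand side of (\ref{trace}).
\end{proof}\begin{proof}[Proof of Corollary \ref{poles}]
The poles of $w$ with residue $1$ are the zeros of $x$. By Theorem \ref{map}, there are infinitely many of them after $s_0$ if and only if $\prod_{j=0}^{k}(u+j)(v+j)>0$ for infinitely many $k$. This means that $1/(\Gamma(u)\Gamma(v))>0$, that is, $|R|<1$. The zeros of $w$ with derivative $1$ are the events $X_\infty$. By Proposition \ref{table}, they occur exactly during those returns for which $\hp=\mct^2$. This gives the second statement.
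\end{proof}

\end{document}
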